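\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\IR}{IR}
\newcommand{\ind}{\xrightarrow{\mathrm{ind}}}

\begin{document}

\title{A Short Proof of the Induced Ramsey Bound\\ for a Star versus a Fixed Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced Ramsey number $\IR(H,G)$ is the least order of a graph in which every red/blue edge-coloring produces a red induced $H$ or a blue induced $G$. Axenovich and Gorgol used the Regularity Lemma to show that
$\IR(H,K_{1,n})\leq (r-1)^2n+o(n)$ for every fixed graph $H$ of chromatic number $r$.

We give a short proof that uses only Hoeffding's inequality, a greedy count of cliques, and the Cauchy--Schwarz inequality. It yields the stronger bound
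$$\IR(H,K_{1,n})\leq \binom r2 n+O(n^{1-c}),$$
where $c=c(H)>0$. The coefficient $\binom r2$ is best possible whenever $H$ contains a clique on $r$ vertices.
\end{abstract}

\section{Introduction}

Let $F$, $G$, and $H$ be graphs. The notation $F\ind(H,G)$ means that, however the edges of $F$ are colored red and blue, some induced subgraph of $F$ is an entirely red copy of $H$ or an entirely blue copy of $G$. The least order of such an $F$ is the \emph{induced Ramsey number} $\IR(H,G)$. Its finiteness is due to Deuber \cite{D}, Erd\H{o}s, Hajnal, and P\'osa \cite{EHP}, and R\"odl \cite{R}. Arag\~ao, Campos, Dahia, Filipe, and Marciano \cite{ACDFM} recently proved an exponential upper bound. For fixed $H$, bounds polynomial in $|V(G)|$ were obtained by Zhong, Kashima, and Mao \cite{ZKM}, by Andrades, Campos, Filipe, and Kats \cite{ACFK}, and by Nenadov \cite{N}.

When $H$ is fixed and $G$ is the star $K_{1,n}$, the growth is at most linear in $n$, and the question is the size of the coefficient. The main theorem of Axenovich and Gorgol bounds it in terms of the chromatic number $\chi(H)$ alone.

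\begin{theorem}[Axenovich and Gorgol \cite{AG}]\label{AG}
Let $H$ be a graph with $\chi(H)=r$ and let $\gamma>0$. Then, for all sufficiently large $n$,
$$(r-1)n\leq \IR(H,K_{1,n})\leq (r-1)^2n+\gamma n.$$
\end{theorem}

The lower bound is immediate. The proof of the upper bound in \cite{AG}, which is the only one we know of, applies a multicolor Regularity Lemma to a random $r$-partite graph. It then finds a suitable clique in a three-colored reduced graph and concludes with an embedding lemma for regular pairs. The purpose of this note is to replace these three steps by a direct count, which also gives a better bound. A \emph{non-edge} of a graph is a pair of distinct non-adjacent vertices.

\begin{theorem}\label{main}
Let $H$ be a graph with $\chi(H)=r\geq 2$ and with $k$ non-edges, and let $c=1/(3r4^k)$. Then, for all sufficiently large $n$,
$$\IR(H,K_{1,n})\leq \binom r2 n+\binom{r+1}{2}\lceil n^{1-c}\rceil .$$
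\end{theorem}

A lower bound of Gorgol shows that the leading term is correct for many graphs, including all perfect graphs.

\begin{corollary}\label{tight}
If the clique number and the chromatic number of $H$ both equal $r\geq 2$, then $\IR(H,K_{1,n})=\binom r2n+O(n^{1-c})$ for some $c=c(H)>0$.
\end{corollary}

The proof of Theorem \ref{main} runs as follows. Delete a sparse random graph from a complete $r$-partite graph. If a coloring of what remains has no blue induced $K_{1,n}$, then a greedy choice gives many red copies of $K_r$. Every $r$-chromatic graph arises from $K_r$ by duplicating vertices and deleting edges, and one inequality shows that both operations preserve the property of having many red induced copies.

Section \ref{Known} recalls earlier bounds, credits the ideas we use, and records a standard fact on random graphs. Section \ref{Proofs} contains the proofs.

\section{Known results and basic tools}\label{Known}

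\subsection{Earlier bounds and related arguments}

Gorgol \cite{G1} found that $\IR(K_r,K_{1,n})=(n-1)\binom r2+r$, and showed in \cite{G2} that every graph $H$ with clique number $\omega\geq 2$ satisfies
\begin{equation}\label{gorgol}
\IR(H,K_{1,n})\geq (n-1)\binom{\omega}{2}+\omega \qquad\text{for } n\geq 2.
\end{equation}
We need this only for Corollary \ref{tight}. For three kinds of bipartite graphs, \cite{AG} gives explicit error terms: $O(n\log^{-1/4}n)$ for $P_4$ and $2K_2$, and $O(n^{1-1/(2t)})$ for $K_{t,t}$. Theorem \ref{main} improves the first of these to a power saving, but is weaker than the second.

The ingredients of our proof have precedents. A nearly complete random $r$-partite host graph is already used in \cite{AG}. Our part sizes and the greedy choice of a clique follow the elementary bound $\IR(H,K_{1,n})\leq |E(H)|(n-1)+|V(H)|$ of the same paper, which extends an argument of Kostochka and Sheikh \cite{KS}. Duplicating a vertex by convexity goes back to K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST} and Erd\H{o}s \cite{E}. Treating one pair of vertices at a time is the usual way to prove a counting lemma, see \cite[Chapter 10]{L}.

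The closest earlier statement to our Lemma \ref{count} is \cite[Lemma 2.2]{ZKM}. It applies the last method to non-edges only, and thereby compares red induced copies with red homomorphisms in a pseudorandom host. Fox, Nenadov, and Pham \cite{FNP} count induced bipartite graphs under a similar one-sided condition on non-edges, and build induced trees by gluing two one-vertex extensions. Our contribution is to handle duplication and deletion in a single induction starting from $K_r$, and to observe that the greedy count of cliques is then all that the star problem requires.

\subsection{A random graph}

For a graph $D$ and sets $A,B\subseteq V(D)$, possibly intersecting, let $e_D(A,B)$ be the number of ordered pairs $(a,b)\in A\times B$ with $ab\in E(D)$.

We use Hoeffding's inequality \cite{H}: if $X$ is a sum of at most $\ell$ independent random variables with values in $[0,w]$, and $s>0$, then each of the events $X\geq \mathbb{E}X+s$ and $X\leq \mathbb{E}X-s$ has probability at most $\exp(-2s^2/(\ell w^2))$.

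\begin{lemma}\label{random}
Let $N$ be sufficiently large and let $N^{-1/3}\leq\sigma\leq 1$. There is a graph $D$ on $N$ vertices with maximum degree at most $2\sigma N$ such that
$$e_D(A,B)\geq \sigma|A||B|-3N^{3/2}\qquad\text{for all } A,B\subseteq V(D).$$
\end{lemma}

\begin{proof}
Make each pair an edge independently with probability $\sigma$. A given vertex has degree above $2\sigma N$ with probability at most $e^{-2\sigma^2N}\leq e^{-2N^{1/3}}$. For given $A$ and $B$, the number $e_D(A,B)$ is a sum of at most $N^2/2$ independent variables with values in $[0,2]$, and its mean is $\sigma(|A||B|-|A\cap B|)\geq\sigma|A||B|-N$. It falls $2N^{3/2}$ or more below its mean with probability at most $e^{-4N}$. So $D$ fails with probability at most $Ne^{-2N^{1/3}}+4^Ne^{-4N}<1$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

\subsection{Proof of Theorem \ref{main}}

Let $F$ be a graph on $N$ vertices whose edges are colored red and blue, and let $\overline F$ be its complement. A \emph{red embedding} of a graph $H$ is an injection $V(H)\to V(F)$ that takes edges to red edges and non-edges to non-edges. Its image is a red induced copy of $H$. Let $t(H)$ be the number of red embeddings of $H$ divided by $N^{|V(H)|}$.

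\begin{lemma}\label{count}
Let $r\geq 2$ and $k\geq 0$ be integers, let $0<\sigma\leq 1/2$, and put $\delta=\sigma^{r4^k}$. Suppose that
\begin{enumerate}
\item $e_{\overline F}(A,B)\geq\sigma|A||B|-\delta N^2$ for all $A,B\subseteq V(F)$, and
\item $t(K_r)\geq\sigma^r$.
\end{enumerate}
Then $t(H)\geq\delta$ for every $r$-chromatic graph $H$ with at most $k$ non-edges.
\end{lemma}

\begin{proof}
We use induction on $k$. If $H$ is complete, in particular if $k=0$, then $H=K_r$ and condition 2 suffices. So assume that $H$ is not complete, and put $\beta=\delta^{1/4}=\sigma^{r4^{k-1}}\leq\sigma$. Condition 1 stays true when $\delta$ is increased to $\beta$. Hence, by induction, $t(H')\geq\beta$ for every $r$-chromatic graph $H'$ with fewer than $k$ non-edges.

Let $h=|V(H)|$ and partition $V(H)$ into $r$ independent classes. Choose a non-edge $uv$ of $H$, with $u$ and $v$ in different classes if this is possible. Let $\varphi$ range over the red embeddings of $H-u-v$, of which there are at most $N^{h-2}$. Let $A_\varphi$ be the set of images for $u$ that extend $\varphi$ to a red embedding of $H-v$. Likewise, let $B_\varphi$ be the set of images for $v$ that extend $\varphi$ to a red embedding of $H-u$.

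The extensions of $\varphi$ to a red embedding of $H$ correspond exactly to the pairs in $A_\varphi\times B_\varphi$ that are non-edges of $F$. By condition 1,
\begin{equation}\label{key}
t(H)N^h=\sum_\varphi e_{\overline F}(A_\varphi,B_\varphi)\geq \sigma\sum_\varphi|A_\varphi||B_\varphi|-\delta N^h .
\end{equation}
We claim that the last sum is at least $\beta^2N^h$.

\medskip
\noindent\emph{Case 1: $u$ and $v$ lie in different classes.} Then $H+uv$ is $r$-chromatic and has fewer non-edges than $H$. Each of its red embeddings consists of some $\varphi$ and a pair from $A_\varphi\times B_\varphi$, so
$$\sum_\varphi|A_\varphi||B_\varphi|\geq t(H+uv)N^h\geq\beta N^h\geq\beta^2N^h.$$

\noindent\emph{Case 2: $u$ and $v$ lie in the same class.} By the choice of $uv$, the graph $H$ is complete $r$-partite. Thus $u$ and $v$ have the same neighbors, so $A_\varphi=B_\varphi$. Moreover, $H-v$ is $r$-chromatic and has fewer non-edges than $H$, so $\sum_\varphi|A_\varphi|=t(H-v)N^{h-1}\geq\beta N^{h-1}$. By the Cauchy--Schwarz inequality,
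$$\sum_\varphi|A_\varphi||B_\varphi|=\sum_\varphi|A_\varphi|^2\geq\frac{(\beta N^{h-1})^2}{N^{h-2}}=\beta^2N^h.$$

This proves the claim. Since $\beta\leq\sigma\leq 1/2$, inequality \eqref{key} now gives
$t(H)\geq\sigma\beta^2-\delta\geq\beta^3-\beta^4\geq\beta^4=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\lceil n^{1-c}\rceil$ and take disjoint sets $V_1,\dots,V_r$ with $|V_i|=(i-1)(n+m)+m$. Their union has
$$N=\binom r2n+\binom{r+1}2m$$
elements. Put $\sigma=m/(2N)\leq 1/2$ and $\delta=\sigma^{r4^k}$. As $n$ grows, $\sigma=\Theta(N^{-c})$ and so $\delta=\Theta(N^{-1/3})$. Thus, for large $n$, we have $\sigma\geq\delta$, $\sigma\geq N^{-1/3}$, and $\delta N^2\geq 3N^{3/2}$, where the second inequality holds because $c\leq 1/6$.

Place the graph $D$ of Lemma \ref{random} on $V_1\cup\dots\cup V_r$. Its maximum degree is at most $2\sigma N=m$. Let $F$ be the complete $r$-partite graph with parts $V_1,\dots,V_r$ with the edges of $D$ removed. Since $D\subseteq\overline F$, condition 1 of Lemma \ref{count} holds.

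Consider a red/blue coloring of the edges of $F$ with no blue induced $K_{1,n}$. A vertex outside $V_i$ has at most $m$ non-neighbors in $V_i$. It also sends fewer than $n$ blue edges to $V_i$, because $V_i$ is independent. Now choose $v_1\in V_1,\dots,v_r\in V_r$ in this order, each joined in red to all the previous ones. There are at least $|V_i|-(i-1)(n+m)=m$ choices for $v_i$. Therefore $t(K_r)\geq(m/N)^r\geq\sigma^r$, which is condition 2.

Lemma \ref{count} gives $t(H)\geq\delta>0$, so there is a red induced copy of $H$. Hence $F\ind(H,K_{1,n})$ and $\IR(H,K_{1,n})\leq N$.
\end{proof}

\subsection{Proofs of Theorem \ref{AG} and Corollary \ref{tight}}

\begin{proof}[Proof of Theorem \ref{AG}]
If $r=1$, then $H$ has no edges, so $H\ind(H,K_{1,n})$ and both bounds are trivial. For $r\geq 2$ we have $\binom r2\leq(r-1)^2$, so the upper bound follows from Theorem \ref{main}.

The lower bound is the classical one, as in \cite{AG}. Partition the vertices of any graph of order at most $(r-1)n$ into $r-1$ sets of size at most $n$. Let an edge be blue if its ends lie in the same set, and red otherwise. All blue degrees are less than $n$, and the red graph is $(r-1)$-partite, so it does not contain $H$.
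\end{proof}

\begin{proof}[Proof of Corollary \ref{tight}]
Combine Theorem \ref{main} with \eqref{gorgol}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFK} B. Andrades, M. Campos, R. Filipe, and A. Kats, Off-diagonal induced Ramsey numbers, arXiv:2611.06886 (2026).

\bibitem{ACDFM} L. Arag\~ao, M. Campos, G. Dahia, R. Filipe, and J. P. Marciano, An exponential upper bound for induced Ramsey numbers, arXiv:2509.22629 (2025).

\bibitem{AG} M. Axenovich and I. Gorgol, Induced Ramsey number for a star versus a fixed graph, \emph{Electron. J. Combin.} 28(1) (2021), P1.55. We refer to the version arXiv:2002.01297.

\bibitem{D} W. Deuber, Generalizations of Ramsey's theorem, in \emph{Infinite and Finite Sets (Keszthely, 1973)}, Vol. I, North-Holland, 1975, 323--332.

\bibitem{E} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

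\bibitem{EHP} P. Erd\H{o}s, A. Hajnal, and L. P\'osa, Strong embeddings of graphs into colored graphs, in \emph{Infinite and Finite Sets (Keszthely, 1973)}, Vol. I, North-Holland, 1975, 585--595.

\bibitem{FNP} J. Fox, R. Nenadov, and H. T. Pham, The largest subgraph without a forbidden induced subgraph, arXiv:2405.05902 (2024).

\bibitem{G1} I. Gorgol, A note on a triangle-free--complete graph induced Ramsey number, \emph{Discrete Math.} 235 (2001), 159--163.

\bibitem{G2} I. Gorgol, A note on lower bounds for induced Ramsey numbers, \emph{Discuss. Math. Graph Theory} 39 (2019), 647--654.

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KS} A. Kostochka and N. Sheikh, On the induced Ramsey number $IR(P_3,H)$, in \emph{Topics in Discrete Mathematics}, Algorithms Combin. 26, Springer, 2006, 155--167.

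\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{L} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.

\bibitem{N} R. Nenadov, Erd\H{o}s--Szekeres bound for induced Ramsey numbers, arXiv:2611.36811 (2026).

\bibitem{R} V. R\"odl, \emph{The dimension of a graph and generalized Ramsey theorems}, Master's thesis, Charles University, Prague, 1973.

\bibitem{ZKM} C. Zhong, M. Kashima, and Y. Mao, A solution to the Kohayakawa--Pr\"omel--R\"odl conjecture, arXiv:2610.27478 (2026).

\end{thebibliography}

\end{document}
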